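\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\house}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Nm}{Nm}

\title[Landau--Siegel zeros without a zero estimate]
{Landau--Siegel zeros over a base field\\ without a zero estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

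\begin{abstract}
Banks has proved an upper bound for Chebotarev sums that is uniform in
the field. It excludes Landau--Siegel zeros for the quadratic characters
of any number field $k$, and it makes the Brauer--Siegel theorem
effective for the Galois extensions of $k$. We give a short proof of
these results that uses no determinant and no zero estimate. The
pigeonhole principle supplies a linear functional on polynomials in two
variables. Among the monomials $x^{i-1}z^j$ on which it does not vanish,
we take one with $ie^{j/Y}$ least, where $Y$ is a parameter. The bound
comes from comparing the size and the divisibility of that single value.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Background}

In October 2026, OpenAI~\cite{OAI} excluded Landau--Siegel zeros for
Dirichlet characters by showing that the inert primes of a quadratic
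field cannot carry almost all of the sum $\sum_{p\le X}(\log p)/p$.
Banks~\cite{Ba} extended this to a uniform bound for Chebotarev sums in
any Galois extension $K/k$. He deduced that the quadratic characters of
$k$ have no such zeros, as did Frei and Kai~\cite{FK} independently, and
he obtained an effective Brauer--Siegel theorem over $k$. Much longer
arguments have been announced that give zero-free half-planes (see, for
instance,~\cite{Li}); they are not used here.

The proof in~\cite{OAI} has been simplified several times. In each
version known to us, the congruence $\alpha^p\equiv\sigma\alpha$ makes
certain algebraic integers highly divisible, and a separate argument
about polynomials in two or more variables shows that they are not all
zero. In~\cite{OAI} that argument is an interpolation theorem, and in the
papers of Kerr~\cite{Ke} and Banks~\cite{Ba} it is Masser's zero
estimate. Green~\cite{Gr} reduced the number of variables to two by
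forming a determinant from derivatives, and Kominers~\cite{Ko} carried
this over to Galois extensions of $\Q$; an extension to relative fields
is sketched in~\cite[\S7]{Ba}. The shortest route we know is that of van
Dijk~\cite{vD}, in which nonvanishing is proved by a zero estimate of
Stepanov's type modulo an auxiliary inert prime; see also~\cite{Pe},
Guo~\cite{Gu}, and Granville~\cite[\S4]{Gra}. (We describe
\cite{FK,Gr,Ko,Pe,vD} from the accounts in \cite{Ba,Gra,Gu}.)

Our purpose is to show that this step can be left out. If monomials are
ordered by an exponential weight instead of a linear one, then the only
nonvanishing needed is that of a product of differences of distinct
numbers, which is \eqref{eq:nonzero} below.

Several ingredients are borrowed. The replacement of $x^{bp}$ by
$(x^p-z)^b$, modulo monomials of smaller weight, is from~\cite{OAI}.
Differentiation in $x$ at the points $(\alpha,\sigma\alpha)$ is due to
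Green, and its use for a general automorphism to Kominers. Kerr replaced
the determinant by the pigeonhole principle, which he applied to
polynomials and we apply to functionals. To build an auxiliary object by
pigeonholing and then study its first nonzero coefficient is the
classical scheme of Siegel, Gelfond, and Schneider. The passage from
primes to zeros and class numbers follows~\cite{Ba} and rests on
Stark~\cite{St}. What we believe to be new is the exponential weight,
together with the iteration in Lemma~\ref{lem:iterate} that accompanies
it.

\subsection{Results}

The first four statements are the principal results of~\cite{Ba}. We
write $d_K$, $h_K$, and $R_K$ for the absolute discriminant, the class
number, and the regulator of a number field $K$.

\begin{theorem}\label{thm:quadratic}
Given $\eps>0$, there is a constant $C_0$, depending on $\eps$ alone,
such that
\[
\sum_{\substack{\Nm\fp\le X\\ \fp\text{ inert in }F}}
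\frac{\log\Nm\fp}{\Nm\fp}
\le\Big(\frac12+\eps\Big)\log X+O_{k,\eps}(1)
\]
whenever $F/k$ is a quadratic extension of number fields and
$X\ge d_F^{C_0}$.
\end{theorem}

\begin{corollary}\label{cor:siegel}
Let $k$ be a number field. If $[F:k]\le2$ and $\zeta_F(\beta)=0$ with
$0<\beta<1$, then
\[
(1-\beta)\log d_F\ge c(k),
\]
where $c(k)>0$ is effectively computable. This applies in particular to
the zeros in $(0,1)$ of $L(s,\chi_{F/k})=\zeta_F(s)/\zeta_k(s)$ when
$[F:k]=2$.
\end{corollary}

\begin{theorem}\label{thm:bs}
Let $K\ne\Q$ be Galois over a number field $k$. Then, with an effectively
computable constant $c'(k)>0$,
\begin{enumerate}
\item[(i)] $(1-\beta)\log d_K\ge c'(k)$ for each zero $\beta\in(0,1)$ of
$\zeta_K(s)$;
\item[(ii)] $h_KR_K\ge c'(k)\,d_K^{1/2}/\big((2\pi)^{[K:\Q]}\log d_K\big)$.
\end{enumerate}
Hence $\log(h_KR_K)\sim\frac12\log d_K$, effectively, when $k$ is fixed
and $[K:\Q]/\log d_K\to0$.
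\end{theorem}

Now let $K/k$ be Galois with group $G$, and let $S\subset G$. If the
prime $\fp$ of $k$ is unramified in $K$, we denote by $\delta_\fp$ the
fraction of the primes $\fP\mid\fp$ of $K$ that have their Frobenius
element in $S$. If $\fp$ is ramified, we set $\delta_\fp=0$.

\begin{theorem}\label{thm:main}
Given $\eps>0$ and $n\ge1$, there is a constant $C_0=C_0(\eps,n)$ such
that
\[
\sum_{\Nm\fp\le X}\delta_\fp\,\frac{\log\Nm\fp}{\Nm\fp}
\le\Big(\frac{|S|}{|G|}+\eps\Big)\log X+O_{n,\eps}(1)
\]
for all $K/k$ and $S$ as above with $[K:\Q]=n$, and all $X\ge d_K^{C_0}$.
\end{theorem}

In~\cite{Ba} the set $S$ has to contain the identity; here it is
arbitrary.

All four statements come from an inequality in which no base field
appears. Let $\sigma$ be an automorphism of a number field $K$. For a
rational prime $p$, let $\fa_p=\fa_p(\sigma)$ be the product of the
distinct primes $\fP\mid p$ of $K$ such that
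\[
\alpha^p\equiv\sigma\alpha\pmod{\fP}\qquad\text{for all }\alpha\in\cO_K,
\]
an empty product being $\cO_K$. We define the \emph{mass} of the interval
$(u,v]$ to be
\[
\mu(u,v)=\mu_\sigma(u,v):=\sum_{u<p\le v}\frac{\log\Nm\fa_p}{p}.
\]
Its expected size is $\log(v/u)$. The next theorem says that, on the
logarithmic scale, every interval has a subinterval of one third its
length whose mass is not much more than expected.

\begin{theorem}\label{thm:window}
Let $\sigma$ be an automorphism of a number field $K$ of degree $n$, let
$X\ge1$, and put $\cL:=\log(Xd_K)+5n$. For all real $u,Y\ge1$ with
$uY^3\le X$, there is $w\in[u,uY^2]$ such that
\[
\mu(w,wY)\le\log Y+E,\qquad E:=\tfrac12\log d_K+c_0n\log\cL,
\]
where $c_0>0$ is an absolute constant.
\end{theorem}

\subsection{Outline of the proof}

Theorem~\ref{thm:window} is proved in three steps. In this outline,
$\approx$ hides powers of $\cL$.

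\medskip\noindent\textbf{The functional.}
Take $N\approx Y$ small integers $\alpha$ of $K$, and let $M\approx uY$.
The pigeonhole principle gives a nontrivial combination $\Phi(f)$ of the
numbers $\partial_x^mf(\alpha,\sigma\alpha)$, $m<M$, that vanishes on
$x^{i-1}z^j$ for all $(i,j)$ in a rectangle of width $M\cL$ and height
$Y\cL$.

\medskip\noindent\textbf{The weight.}
Choose $(i,j)$ with $\Phi(x^{i-1}z^j)\ne0$ and $ie^{j/Y}$ least. Some
power of $x$ of degree less than $MN$ is a candidate, so
$j\le Y\log(MN)\le Y\cL$. The pair is therefore not above the rectangle,
and it must lie to the right of it.

\medskip\noindent\textbf{The comparison.}
For $p>i/Y$, trading $x^p$ for $z$ lowers the weight. It follows that
$\Phi(x^{i-1}z^j)$ is divisible by about $i/p$ factors $\fa_p$. Taking
norms bounds the mass of $(i/Y,i]$.

\medskip
The sections are arranged as below; \S\S\ref{sec:lemmas}--\ref{sec:proof}
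do not depend on \S\S\ref{sec:cheb}--\ref{sec:zeros}.
\begin{center}
\begin{tabular}{@{}ll@{}}
\S\ref{sec:cheb}&Theorems~\ref{thm:quadratic} and~\ref{thm:main},
assuming Theorem~\ref{thm:window}\\
\S\ref{sec:zeros}&the consequences for zeros and class numbers\\
\S\ref{sec:lemmas}&two elementary lemmas\\
\S\ref{sec:proof}&the three steps above\\
\S\ref{sec:remarks}&what is saved, and at what cost
\end{tabular}
\end{center}

\subsection{Conventions}

Primes of $\Q$, of $k$, and of the extension field are written $p$,
$\fp$, and $\fP$, and $\Nm$ is the absolute norm. The house
$\house{\alpha}$ is the largest absolute value of a conjugate of
$\alpha$. Implied constants are effective and depend only on their
subscripts. We use Chebyshev's bound $\sum_{p\le t}\log p\le2t$ and
Mertens' theorem
\begin{equation}\label{eq:mertens}
\sum_{\Nm\fp\le t}\frac{\log\Nm\fp}{\Nm\fp}=\log t+O_k(1)\qquad(t\ge1),
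\end{equation}
whose constant is made explicit for $k\ne\Q$ in~\cite[Theorem~1]{GL}.
With $n=[K:\Q]$ we have $\Nm\fa_p\le p^n$, so the case $k=\Q$ gives the
trivial bound
\begin{equation}\label{eq:trivial}
\mu(u,v)\le n\log(v/u)+O(n)\qquad(1\le u\le v).
\end{equation}

\section{Chebotarev sums and quadratic extensions}\label{sec:cheb}

Theorem~\ref{thm:window} deals with a third of an interval. We apply it
again to what remains.

\begin{lemma}\label{lem:iterate}
Let $K$ have degree $n$, let $\lambda,A\ge0$, and suppose that
$\mu(u,v)\le\lambda\log(v/u)+A$ whenever $1\le u\le v$. For
$0<\eps\le1$ there is $C_0$, depending only on $\lambda$ and $\eps$, such
that
\[
\mu(1,X)\le(1+\eps)\log X+O_{n,\lambda,A,\eps}(1)\qquad(X\ge d_K^{C_0}).
\]
\end{lemma}

\begin{proof}
We claim that for each integer $r\ge0$,
\[
\mu(u,v)\le\big(1+(\tfrac23)^r\lambda\big)\log(v/u)+3^r(A+E)
\qquad(1\le u\le v\le X).
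\]
The hypothesis gives this for $r=0$. To pass from $r$ to $r+1$, write
$v=uY^3$, use Theorem~\ref{thm:window} on $(w,wY]$, and use the claim for
$r$ on $(u,w]$ and $(wY,v]$. This yields
\[
\mu(u,v)\le\log Y+E+\big(1+(\tfrac23)^r\lambda\big)\,2\log Y
+2\cdot3^r(A+E),
\]
which suffices because $\log(v/u)=3\log Y$.

Now fix $r$ with $(\frac23)^r\lambda\le\eps/3$, and put
$C_0:=3^{r+1}/\eps$. For $X\ge d_K^{C_0}$ we have
$3^r\log d_K\le\frac\eps3\log X$. Also $\cL\le2\log X+5n$, whence
$3^rc_0n\log\cL\le\frac\eps3\log X+O_{n,\lambda,\eps}(1)$. The lemma is
the claim with $u=1$ and $v=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose that $\eps\le1$. Let $\fp$ be unramified in $K$ and of
prime norm $p$. The primes above $\fp$ have equal norms, with product
$p^{|G|}$. Hence $|G|\,\delta_\fp\log p$ is the sum of $\log\Nm\fP$ over
those $\fP\mid\fp$ whose Frobenius element $\sigma$ lies in $S$, and each
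such $\fP$ divides $\fa_p(\sigma)$. The primes $\fp$ whose norm is not
prime contribute at most $n\sum_pp^{-2}\log p$ to the sum in the theorem.
Therefore
\begin{equation}\label{eq:compare}
\sum_{\Nm\fp\le X}\delta_\fp\,\frac{\log\Nm\fp}{\Nm\fp}
\le\frac1{|G|}\sum_{\sigma\in S}\mu_\sigma(1,X)+O(n).
\end{equation}
By \eqref{eq:trivial}, Lemma~\ref{lem:iterate} applies to each
$\mu_\sigma$ with $\lambda=n$ and $A=O(n)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Take $K=F$ and $S=\{\sigma\}$ in \eqref{eq:compare}, where $\sigma\ne1$,
so that $\delta_\fp$ is the indicator of the inert primes. As $\sigma$
fixes $\cO_k$, every prime factor of $\fa_p$ lies over a prime $\fp$ with
residue field $\mathbb F_p$. Thus
$\log\Nm\fa_p\le2\sum_{\Nm\fp=p}\log\Nm\fp$. By \eqref{eq:mertens},
Lemma~\ref{lem:iterate} now applies with $\lambda=2$ and $A=O_k(1)$, and
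its threshold $C_0$ does not depend on $k$.
\end{proof}

\section{Real zeros and the Brauer--Siegel theorem}\label{sec:zeros}

We quote three classical facts from Stark~\cite{St}. In each, $K\ne\Q$ is
a number field.

\begin{enumerate}
\item[(S1)] If $\zeta_K(\beta)=0$ and $0<\beta<1<s\le2$, then the
Hadamard product gives
\[
-\frac{\zeta_K'}{\zeta_K}(s)\le\frac1{s-1}-\frac1{s-\beta}
+\frac12\log d_K+O([K:\Q]);
\]
see \cite[proof of Lemma~3]{St}.
\item[(S2)] If $K/k$ is Galois and $\beta\in[1-1/(4\log d_K),1)$ is a
zero of $\zeta_K$, then $\zeta_F(\beta)=0$ for some intermediate field
$F$ with $[F:k]\le2$; see \cite[Lemma~3 and Theorem~3]{St}.
\item[(S3)] The residue $\kappa_K$ of $\zeta_K$ at $1$ satisfies
$\kappa_K\gg1-\beta_K$. Here $\beta_K$ is the zero of $\zeta_K$ in the
interval of (S2), or the left endpoint of that interval if there is no
such zero; see \cite[Lemma~4]{St}.
\end{enumerate}

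\begin{proof}[Proof of Corollary~\ref{cor:siegel}]
Since $\zeta_\Q$ is negative on $(0,1)$, we have $F\ne\Q$ and $d_F\ge3$.
Let $C_0$ be the constant of Theorem~\ref{thm:quadratic} for
$\eps=\frac14$, and put $X:=d_F^C$ with $C\ge\max(C_0,1)$. The primes of
$F$ satisfy
\[
\sum_{\Nm\fP\le X}\frac{\log\Nm\fP}{\Nm\fP}\ge\frac14\log X-O_k(1).
\]
For $F=k$ this follows from \eqref{eq:mertens}. For $[F:k]=2$ it follows
from \eqref{eq:mertens} and Theorem~\ref{thm:quadratic}, because a prime
of $k$ that is not inert lies under a prime of $F$ of the same norm.

Put $s:=1+1/\log X$. The sum above is at most
$-e\,\zeta_F'(s)/\zeta_F(s)$, and
\[
\frac1{s-1}-\frac1{s-\beta}\le\frac{1-\beta}{(s-1)^2}=(1-\beta)(\log X)^2.
\]
Applying (S1) to $F$ and dividing by $\log d_F>1$, we find that
\[
C^2(1-\beta)\log d_F\ge\frac C{4e}-O_k(1),
\]
with an implied constant independent of $C$. The right side is at least
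$1$ for an effectively computable $C=C(k)$, and we take $c(k):=C^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bs}]
Put $n:=[K:\Q]$ and $c:=\min(\frac14,c(k))$. Since $d_F\le d_K$ for
$F\subset K$, (S2) and Corollary~\ref{cor:siegel} show that
$(1-\beta)\log d_K\ge c$ for each zero $\beta\in(0,1)$ of $\zeta_K$. This
is (i). By (S3) we then have $\kappa_K\gg c/\log d_K$. If $K$ has
signature $(r_1,r_2)$ and contains $w_K$ roots of unity, the class number
formula gives
\[
h_KR_K=\frac{w_K\,d_K^{1/2}\kappa_K}{2^{r_1}(2\pi)^{r_2}}
\gg\frac{c\,d_K^{1/2}}{(2\pi)^n\log d_K},
\]
which is (ii). The last assertion follows from (ii), the same formula,
and the classical upper bounds $w_K\le2n^2$ and
$\kappa_K\le(e\log d_K/(2n-2))^{n-1}$; for the latter see
\cite[Theorem~1]{Lo}.
\end{proof}

\section{Small integers and the Frobenius congruence}\label{sec:lemmas}

From here on, $\sigma$ is an automorphism of a number field $K$ of degree
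$n$, and $\partial:=\partial/\partial x$. The first lemma is standard,
and the second is Green's observation.

\begin{lemma}\label{lem:count}
For $Z>0$, the number of $\alpha\in\cO_K$ with $\house{\alpha}\le Z$ is
at least $Z^nd_K^{-1/2}$ and at most $(2Z+1)^n$.
\end{lemma}

\begin{proof}
View $\cO_K$ as a lattice of covolume $2^{-r_2}d_K^{1/2}$ in
$\R^{r_1}\times\C^{r_2}$, normed by the house. A ball of diameter $Z$ has
volume $(\pi/4)^{r_2}Z^n$. By averaging, one of its translates contains
at least $Z^nd_K^{-1/2}$ lattice points, and subtracting one of these
from all of them gives the lower bound. Nonzero integers have house at
least $1$, so the open balls of diameter $1$ about the points being
counted are disjoint. They lie in a ball of diameter $2Z+1$, which gives
the upper bound.
\end{proof}

\begin{lemma}\label{lem:frob}
If $f\in\Z[x,z]$ is divisible by $(x^p-z)^b$, then
$(\partial^mf)(\alpha,\sigma\alpha)\in\fa_p^{\,b}$ for all $m\ge0$ and
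$\alpha\in\cO_K$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal $(p,\,x^p-z)$ of $\Z[x,z]$. The derivation
$\partial$ sends both generators into $J$, so $\partial J^b\subset J^b$
by the product rule. Evaluation at $(\alpha,\sigma\alpha)$ sends both
generators into $\fa_p$, so it sends $J^b$ into $\fa_p^{\,b}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:window}}\label{sec:proof}

If $Y<4\cL^5$, then $w=u$ will do, by \eqref{eq:trivial}. Suppose that
$Y\ge4\cL^5$, and put
\[
M:=\lceil uY\cL\rceil,\qquad N:=\lceil Y\cL^4\rceil,\qquad
D:=M\cL,\qquad B:=\big(Nd_K^{1/2}\big)^{1/n}.
\]
Since $MN\le4uY^2\cL^5$, we have
\begin{equation}\label{eq:sizes}
uY\cL^2\le D\le MN\le uY^3\le X\le e^{\cL}
\qquad\text{and}\qquad 1\le B\le Xd_K\le e^{\cL}.
\end{equation}

\subsection{The functional}

By Lemma~\ref{lem:count} there is a set $\cA$ of $N$ integers of $K$ of
house at most $B$. Given rational integers $c_{\alpha,m}$ with
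$|c_{\alpha,m}|\le e^D$, define
\[
\Phi(f):=\sum_{\alpha\in\cA}\ \sum_{0\le m<M}
c_{\alpha,m}\,(\partial^mf)(\alpha,\sigma\alpha)\qquad(f\in K[x,z]),
\]
and put $\gamma_{i,j}:=\Phi(x^{i-1}z^j)\in\cO_K$ for integers $i\ge1$ and
$j\ge0$. Then
\begin{equation}\label{eq:house}
\house{\gamma_{i,j}}\le MN\cdot e^D\cdot i^M\cdot B^j\cdot B^i
\le e^{4D}B^i\qquad(i\le MN,\ j\le Y\cL),
\end{equation}
because each of the first four factors is at most $e^D$, by
\eqref{eq:sizes}.

We can choose the $c_{\alpha,m}$, not all zero, so that
\begin{equation}\label{eq:vanish}
\gamma_{i,j}=0\qquad(i\le D,\ j\le Y\cL).
\end{equation}
Indeed, this range contains at most $2MY\cL^2$ pairs $(i,j)$. For each of
them $\house{\gamma_{i,j}}\le e^{(\cL+4)D}$, so by Lemma~\ref{lem:count}
there are at most $e^{2n\cL D}$ possible values of $\gamma_{i,j}$. As
$\cL\ge5n$, the number of possible lists of values is at most
\[
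\exp(4nDMY\cL^3)\le e^{DMN}.
\]
There are more than $e^{DMN}$ tuples $(c_{\alpha,m})$ with entries in
$[0,e^D]$. Two of them give the same list, and we take their difference.

\subsection{The weight}

Pick $\alpha$ and $m$ with $c_{\alpha,m}\ne0$ and $m$ as large as
possible. With $\alpha'$ running over $\cA\setminus\{\alpha\}$, we have
\begin{equation}\label{eq:nonzero}
\Phi\Big((x-\alpha)^m\prod_{\alpha'}(x-\alpha')^M\Big)
=c_{\alpha,m}\,m!\prod_{\alpha'}(\alpha-\alpha')^M\ne0.
\end{equation}
The polynomial on the left has degree less than $MN$, so
$\gamma_{i_0,0}\ne0$ for some $i_0\le MN$.

Call $ie^{j/Y}$ the \emph{weight} of $(i,j)$, and fix a pair $(i,j)$ of
least weight with $\gamma_{i,j}\ne0$. Then $ie^{j/Y}\le MN\le e^{\cL}$,
so $i\le MN$ and $j\le Y\cL$. Thus \eqref{eq:house} applies to this pair,
and \eqref{eq:vanish} forces $i>D$. By \eqref{eq:sizes}, the number
$w:=i/Y$ lies in $[u,uY^2]$.

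\subsection{The comparison}

Let $w<p\le i$, and put $b:=\lfloor(i-1)/p\rfloor\ge i/p-1$. For
$1\le t\le b$, the inequality $p/i>1/Y$ gives
\[
(i-tp)\,e^{(j+t)/Y}\le i\,e^{-tp/i}\,e^{(j+t)/Y}<i\,e^{j/Y},
\]
so $\gamma_{i-tp,\,j+t}=0$ by minimality. By the binomial theorem and
Lemma~\ref{lem:frob},
\[
\gamma_{i,j}=\sum_{t=0}^b(-1)^t\binom bt\gamma_{i-tp,\,j+t}
=\Phi\big(x^{i-1-bp}(x^p-z)^bz^j\big)\in\fa_p^{\,b}.
\]
The ideals $\fa_p$ are pairwise coprime and $\gamma_{i,j}\ne0$. Taking
norms and using \eqref{eq:house}, we get
\[
\sum_{w<p\le i}\Big(\frac ip-1\Big)\log\Nm\fa_p
\le n\log\house{\gamma_{i,j}}\le4nD+in\log B.
\]
Here $D<i$, and $\sum_{p\le i}\log\Nm\fa_p\le2ni$ by Chebyshev's bound.
Division by $i=wY$ leaves
\[
\mu(w,wY)\le n\log B+6n=\log N+\tfrac12\log d_K+6n.
\]
Since $N\le2Y\cL^4$, Theorem~\ref{thm:window} follows.\qed

\section{Remarks}\label{sec:remarks}

\begin{remark}
A linear weight $i+Hj$ admits the primes $p>H$, so it would have to be
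used with $H$ of size about $D/Y$. Then \eqref{eq:nonzero} would give
only $j\le MN/H$, which is about $Y^2\cL^3$ and far above any rectangle
that the pigeonhole principle can clear. A zero estimate is one way of
closing this gap. With the weight $ie^{j/Y}$ there is no gap, since the
level curve through $(MN,0)$ climbs only to height $Y\log(MN)$.
\end{remark}

\begin{remark}
In comparison with~\cite{Ba}, we do without Masser's theorem, the
computation of his invariant, the auxiliary roots of unity, the small
generator of $F/k$, and the separate treatment of small discriminants. In
comparison with the proof for quadratic fields in~\cite[\S4]{Gra}, we do
without the auxiliary prime, the separation of the points modulo that
prime, the linear independence lemma, the determinant, and the sums of
exponents over a triangle. Their place is taken by the count that proves
\eqref{eq:vanish} and the induction in Lemma~\ref{lem:iterate}.

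The cost lies in the value of $C_0$, which the theorems leave
unspecified. Our proof of Theorem~\ref{thm:quadratic} gives
$C_0\ll\eps^{-4}$ for $\eps\le1$, whereas that of~\cite{Ba} gives
$C_0\ll\eps^{-1}$. Accordingly, we do not recover the explicit secondary
terms of the intermediate inequality \cite[Theorem~1.5]{Ba}, or those
of~\cite{Ko,vD}.
\end{remark}

\begin{remark}
The constants $c(k)$ and $c'(k)$ can be made to depend on the degree of
$k$ alone. By \cite[Lemma~8]{St}, if $F$ has degree $m>1$, then a zero of
$\zeta_F$ in $[1-1/(4\,m!\log d_F),1)$ is a zero of the zeta function of
a quadratic subfield of $F$. The case $k=\Q$ of
Corollary~\ref{cor:siegel} therefore gives the general case with
$c(k)\gg1/(2[k:\Q])!$, and the proof of Theorem~\ref{thm:bs} gives the
same lower bound for $c'(k)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba}
W.~D. Banks, Landau--Siegel zeros over a base field and effective
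Brauer--Siegel. arXiv:2610.31402.

\bibitem{vD}
van Dijk, A Frobenius determinant proof of the non-existence of
Landau--Siegel zeros. Preprint hexagon:2610.00409v2, 2026.

\bibitem{FK}
C.~Frei and W.~Kai, Exceptional zeros of Hecke $L$-functions. Preprint
hexagon:2610.00466v1, 2026.

\bibitem{GL}
S.~R. Garcia and E.~S. Lee, Unconditional explicit Mertens' theorems for
number fields and Dedekind zeta residue bounds. \emph{Ramanujan J.} 57
(2022), 1169--1191.

\bibitem{Gra}
A.~Granville, Consequences of ``No Siegel zeros''. arXiv:2611.40179.

\bibitem{Gr}
B.~Green, On Landau--Siegel zeros. Preprint hexagon:2610.00311v2, 2026.

\bibitem{Gu}
V.~Z. Guo, An explicit elementary proof of no Landau--Siegel zeros.
arXiv:2610.30476.

\bibitem{Ke}
B.~Kerr, A simpler proof that there are no Landau--Siegel zeros.
arXiv:2610.21099.

\bibitem{Ko}
S.~D. Kominers, Small algebraic integers and Frobenius prime sums.
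Preprint, October 2026.

\bibitem{Li}
B.~Liu, Zero-free half-planes for Hecke $L$-functions over number fields
and Quasi-Riemann Hypothesis. arXiv:2610.26835.

\bibitem{Lo}
S.~Louboutin, Explicit bounds for residues of Dedekind zeta functions,
values of $L$-functions at $s=1$, and relative class numbers.
\emph{J. Number Theory} 85 (2000), 263--282.

\bibitem{OAI}
OpenAI, Uniform exclusion of Landau--Siegel zeros. Preprint, 1 October
2026. An account by W.~D. Banks is arXiv:2610.15483.

\bibitem{Pe}
J.~Pescador (maintainer), Landau--Siegel zeros and a Stepanov-type
nonvanishing lemma. Version 2, 21 October 2026,
\url{https://jacobpescador.github.io/ai-math/papers/landau-siegel-stepanov/}.

\bibitem{St}
H.~M. Stark, Some effective cases of the Brauer--Siegel theorem.
\emph{Invent. Math.} 23 (1974), 135--152.

\end{thebibliography}
\end{document}
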